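\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,microtype}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\meas}{meas}

\title[One inclusion for both directions]{Continuous and discrete universality of zeta-functions: One inclusion for both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M06, 11M35; Secondary 30K20}
\keywords{Riemann zeta-function, Hurwitz zeta-function, universality, periodic functions, tilings}

\begin{document}

\begin{abstract}
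Voronin's universality theorem is about approximating analytic functions by the shifts $\zeta(s+i\tau)$, and Reich's discrete version confines $\tau$ to an arithmetic progression.
Sourmelidis linked the two kinds of universality through linear dynamics, and Andersson proved their equivalence with the help of Mergelyan's theorem.
We give a simpler proof which needs neither.
Composition with a hyperbolic sine produces a periodic target function, and both implications are then read off from one inclusion between sets of shifts.
\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}
Write $s=\sigma+it$ and let $0<\alpha\leq1$.
The zeta-functions of Riemann and Hurwitz,
\[
\zeta(s):=\sum_{n\geq1}\frac{1}{n^s}
\quad\text{and}\quad
\zeta(s;\alpha):=\sum_{n\geq0}\frac{1}{(n+\alpha)^s},\quad\sigma>1,
\]
extend analytically to $\C\setminus\{1\}$.
Both therefore belong to the space $H(\D)$ of analytic functions on the strip $\D:=\{s\in\C:1/2<\sigma<1\}$.

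Voronin \cite{Voronin} discovered in 1975 that the vertical shifts of $\zeta(s)$ come arbitrarily close to every zero-free analytic function on a closed disc in $\D$ with centre $3/4$.
To state the general form of his theorem we borrow the terminology of \cite{Sourmelidis}.
Call $(K,f,\varepsilon)$ \emph{admissible} when $\varepsilon>0$, the set $K\subseteq\D$ is non-empty and compact, $\C\setminus K$ is connected, and $f$ is a continuous function on $K$ that is analytic at interior points.
A star, as in $(K,f,\varepsilon)^*$, adds the requirement that $f$ has no zero on $K$.
After the work of Gonek \cite{Gonek} and Bagchi \cite{Bagchithesis}, the theorem reads as follows.

\emph{For $Z=\zeta$ and every admissible $(K,f,\varepsilon)^*$,}
\begin{equation}\label{cont}
\liminf_{T\to\infty}\frac1T\meas\Big\{\tau\in[0,T]:\max_{s\in K}|Z(s+i\tau)-f(s)|<\varepsilon\Big\}>0.
\end{equation}

Reich \cite{Reich} found that the multiples of any fixed $h>0$ already suffice.

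\emph{For $Z=\zeta$ and every admissible $(K,f,\varepsilon)^*$,}
\begin{equation}\label{disc}
\liminf_{N\to\infty}\frac1N\#\Big\{1\leq n\leq N:\max_{s\in K}|Z(s+ihn)-f(s)|<\varepsilon\Big\}>0.
\end{equation}

For a general $Z\in H(\D)$, the validity of \eqref{cont} for all admissible $(K,f,\varepsilon)^*$ is called \emph{continuous universality}, and that of \eqref{disc} is called \emph{$h$-discrete universality}.
Either one is \emph{strong} if the star can be dropped.
For example, $\zeta(s;\alpha)$ has continuous strong universality when $\alpha$ is transcendental, or rational and different from $1/2$ and $1$ \cite{Gonek}.
Accounts of the subject can be found in \cite{Matsumoto,Steuding}.

\subsection{Main results}
For four decades, continuous and discrete universality theorems were proved separately.
Sourmelidis \cite{Sourmelidis} showed that they can be deduced from each other.
For $\zeta(s;\alpha)$ he derived discrete from continuous strong universality, and the converse with $\limsup$ in \eqref{cont}.
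For $\zeta(s)$ he obtained the equivalence under the Riemann hypothesis.
His proofs rest on theorems of Conejero, M\"uller and Peris \cite{CMP}, Gottschalk and Hedlund \cite{GH}, Bagchi \cite{Bagchi} and Mergelyan.
Andersson \cite{Andersson} then removed the Riemann hypothesis and the $\limsup$, by a direct argument which is the simplest earlier proof known to us.
We prove the theorems in this stronger form.

\begin{Theorem}\label{Hurwitz}
For every $h>0$ and $0<\alpha\leq1$, continuous strong universality and $h$-discrete strong universality of $\zeta(s;\alpha)$ are equivalent.
The same is true of every $Z\in H(\D)$.
\end{Theorem}

\begin{Theorem}\label{Riemann}
For every $h>0$, continuous universality and $h$-discrete universality of $\zeta(s)$ are equivalent.
The same is true of every $Z\in H(\D)$, whether or not it has zeros.
\end{Theorem}

These contain Theorems 1.1 and 1.2 of \cite{Sourmelidis}.
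They also contain Theorem 1.3 there, which gives discrete approximation by $\zeta(s)$ for all steps $h$ in some dense $G_\delta$-set $J$: one may take $J=(0,+\infty)$.

Only the proof is new, so let us compare it with Andersson's.
He first replaces $f$ by an entire function, using Mergelyan's theorem.
To pass from discrete to continuous shifts he thickens each good shift to a short interval.
For the converse he defines a target piece by piece on a union of disjoint translates of an enlargement of $K$, rounds the resulting shifts to multiples of $h$, and counts these with multiplicity.
(He also treats hybrid universality. We do not, and we leave that part of his argument out of the comparison.)
Our proof is simpler in three respects.
\begin{enumerate}
\item It needs no approximation theorem, not even Runge's. A single shift of $Z$, or its exponential, takes the place of the entire function.
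\item The new target is given by one formula on one rectangle.
\item The two directions have the same proof. Both come from the inclusion \eqref{key} below, and nothing is counted twice.
\end{enumerate}

Two of the ideas have earlier sources.
Repeating the target with a spacing congruent to $h/m$ modulo $h$, so that every residue is nearly attained, is taken from \cite{Andersson}.
Approximation by periodic functions is familiar from the proof that translations of entire functions are chaotic \cite{GS}.

\subsection{Structure and notations}
Section \ref{tools} contains two short lemmas, from which the theorems are deduced in Section \ref{proofs}.
Section \ref{multi} deals with tuples of functions and Section \ref{zeta} with examples.

For $A,B\subseteq\R$ we put $A\pm B:=\{a\pm b:a\in A,\ b\in B\}$.
The continuous and the $h$-discrete lower density of a measurable set $A\subseteq\R$ are
\[
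d(A):=\liminf_{T\to\infty}\frac{\meas(A\cap[0,T])}{T},\qquad
d_h(A):=\liminf_{N\to\infty}\frac{\#\{1\leq n\leq N:hn\in A\}}{N}.
\]
Rectangles are closed and filled, with sides parallel to the axes.

\section{Tiles and periodic functions}\label{tools}

Fix $h>0$. For an integer $m\geq1$ let
\[
L_m:=\Big(m+\frac1m\Big)h
\quad\text{and}\quad
F_m=F_m(h):=\bigcup_{j=0}^{m-1}\Big[jL_m,\ jL_m+\frac hm\Big).
\]
Thus $F_m$ is obtained by cutting $[0,h)$ into $m$ equal pieces and moving the $j$th piece by $jmh$.
In particular, $F_m$ is bounded, has measure $h$, and contains exactly one point of each residue class modulo $h$.
In other words, its translates by $h\Z$ tile the line.

\begin{Lemma}\label{tile}
If $A,B\subseteq\R$ are measurable and $B+F_m\subseteq A$, then
\[
d(A)\geq d_h(B)\quad\text{and}\quad d_h(A)\geq d(B).
\]
\end{Lemma}

\begin{proof}
Let $E\subseteq h\Z$. The sets $x+F_m$, $x\in E$, are disjoint translates of a bounded set of measure $h$, and so are the sets $x-F_m$. Hence
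\[
\meas\big((E\pm F_m)\cap[0,T]\big)=h\,\#(E\cap[0,T])+O_{h,m}(1),
\]
which gives $d(E\pm F_m)=d_h(E)$. The two inequalities now follow from
\[
(B\cap h\Z)+F_m\subseteq A
\quad\text{and}\quad
B\subseteq(A\cap h\Z)-F_m.
\]
The first inclusion is immediate. The second holds because for each $\tau\in B$ there is $u\in F_m$ with $\tau+u\in h\Z$.
\end{proof}

In the next lemma $\D$ may be any open vertical strip.

\begin{Lemma}\label{periodic}
Let $G\in H(\D)$, let $K\subseteq\D$ be compact and let $\eta>0$.
For every sufficiently large $m$ there are a rectangle $R$ with $K+iF_m\subseteq R\subseteq\D$ and a function $g$, analytic near $R$ and with values in $G(\D)$, such that
\begin{equation}\label{return}
|g(s+iu)-G(s)|<\eta,\quad s\in K,\ u\in F_m.
\end{equation}
\end{Lemma}

\begin{proof}
Choose a closed strip $\Sigma=\{s:|\sigma-c|\leq r\}$ with $K\subseteq\Sigma\subseteq\D$, and set
\[
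\varphi_m(s):=c+\frac{\sinh(\lambda(s-c))}{\lambda},\quad\lambda:=\frac{2\pi}{L_m}.
\]
This entire function has period $iL_m$. As $m\to\infty$ we have $\lambda\to0$, so that $\varphi_m(s)\to s$ uniformly on bounded sets. Moreover, for $s\in\Sigma$,
\[
|\operatorname{Re}\varphi_m(s)-c|
=\frac{|\sinh(\lambda(\sigma-c))\cos(\lambda t)|}{\lambda}
\leq\frac{\sinh(\lambda r)}{\lambda},
\]
and the right-hand side tends to $r$.
For large $m$, therefore, $\varphi_m(\Sigma)\subseteq\D$ and $g:=G\circ\varphi_m$ is analytic near $\Sigma$.
Let $R\subseteq\Sigma$ be any rectangle containing $K+iF_m$.

Every $u\in F_m$ has the form $jL_m+v$ with $0\leq v<h/m$.
Hence $\varphi_m(s+iu)=\varphi_m(s+iv)$ tends to $s$ as $m\to\infty$, uniformly in $s\in K$ and $u\in F_m$.
Since $G$ is uniformly continuous near $K$, this gives \eqref{return} for large $m$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

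Fix $Z\in H(\D)$ and $h>0$, and consider the open sets
\[
S(K,f,\varepsilon):=\Big\{\tau\in\R:\max_{s\in K}|Z(s+i\tau)-f(s)|<\varepsilon\Big\}.
\]
The left-hand sides of \eqref{cont} and \eqref{disc} are the densities $d$ and $d_h$ of $S(K,f,\varepsilon)$.

\begin{proof}[Proof of Theorem \ref{Hurwitz}]
Suppose that $Z$ is strongly universal in one of the two senses, and let $(K,f,\varepsilon)$ be admissible.
By hypothesis some shift $G:=Z(\cdot+i\tau_0)\in H(\D)$ satisfies
\begin{equation}\label{seed}
\max_{s\in K}|G(s)-f(s)|<\frac\varepsilon3.
\end{equation}
Take $m$, $R$ and $g$ from Lemma \ref{periodic} with $\eta=\varepsilon/3$.
If $\tau\in S(R,g,\varepsilon/3)$, $u\in F_m$ and $s\in K$, then $s+iu\in R$ and so
\begin{align*}
|Z(s+iu+i\tau)-f(s)|
&\leq|Z(s+iu+i\tau)-g(s+iu)|\\
&\quad+|g(s+iu)-G(s)|+|G(s)-f(s)|<\varepsilon.
\end{align*}
This says that
\begin{equation}\label{key}
S(R,g,\varepsilon/3)+F_m\subseteq S(K,f,\varepsilon).
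\end{equation}
The tuple $(R,g,\varepsilon/3)$ is admissible, so $S(R,g,\varepsilon/3)$ has positive lower density in the sense that was assumed.
By Lemma \ref{tile}, $S(K,f,\varepsilon)$ has positive lower density in the other sense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Riemann}]
Suppose that $Z$ is universal in one of the two senses, and let $(K,f,\varepsilon)^*$ be admissible.
Only the choice of $G$ has to be changed.
Write $f=e^\ell$ with $\ell$ continuous on $K$, and hence analytic in its interior (see the remark below).
After adding a large multiple of $2\pi i$ we may assume that $\ell$ has no zero on $K$.
The hypothesis then applies to $\ell$, which is therefore a uniform limit on $K$ of shifts of $Z$.
Consequently
\[
G:=\exp Z(\cdot+i\tau_0)\in H(\D)
\]
satisfies \eqref{seed} for some $\tau_0$, and \eqref{key} follows as before.
As $G$ has no zeros and $g$ takes its values in $G(\D)$, the tuple $(R,g,\varepsilon/3)^*$ is admissible.
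Lemma \ref{tile} again completes the proof.
\end{proof}

\begin{Remark*}
We used the classical fact that a zero-free continuous function on a compact plane set with connected complement has a continuous logarithm \cite[Chapter IV]{Burckel}.
The logarithm of $f$ is also the starting point in \cite{Andersson}.
For completeness, here is a direct proof in our situation.

By universality, some shift $W$ of $Z$ satisfies $|W/f-1|<1$ on $K$.
Then $W/f$ has a continuous logarithm, and it suffices to find one for $W$.
On a convex open neighbourhood of $K$ with compact closure in $\D$, the function $W$ is the exponential of an analytic function times finitely many factors $s-a$ with $a\notin K$.
If $|b-a|<\operatorname{dist}(a,K)$, then $|(s-b)/(s-a)-1|<1$ on $K$.
So the property that $s-a$ has a continuous logarithm on $K$ is locally constant in $a\in\C\setminus K$.
It holds for large $|a|$, and hence on all of the connected set $\C\setminus K$.
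\end{Remark*}

\section{Multidimensional case}\label{multi}

The argument applies equally to the setting of \cite[Section 4]{Sourmelidis}.
For $1\leq n\leq N$ let $\D_n$ be an open vertical strip, $\zeta_n\in H(\D_n)$ and $h_n>0$.
To tuples $(K_n,f_n,\varepsilon)$, admissible in the respective strips, we attach the set
\[
S\big((K_n),(f_n),\varepsilon\big):=\Big\{\tau\in\R:\max_{n\leq N}\max_{s\in K_n}|\zeta_n(s+ih_n\tau)-f_n(s)|<\varepsilon\Big\}.
\]
\emph{Continuous joint strong universality} of $(\zeta_1,\dots,\zeta_N)$ means that $d$ is positive on all these sets, and \emph{$h$-discrete joint strong universality} means the same for $d_h$.
The word ``strong'' is omitted when only zero-free $f_n$ are allowed.

\begin{Theorem}\label{joint}
For every $h>0$, continuous and $h$-discrete joint universality of $(\zeta_1,\dots,\zeta_N)$ are equivalent, and so are their strong versions.
\end{Theorem}

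\begin{proof}
As in Section \ref{proofs}, either hypothesis provides $\tau_0$ such that $|G_n-f_n|<\varepsilon/3$ on $K_n$ for all $n$.
Here $G_n:=\zeta_n(\cdot+ih_n\tau_0)$ in the strong case and $G_n:=\exp\zeta_n(\cdot+ih_n\tau_0)$ in the zero-free case.
Apply Lemma \ref{periodic} to each $G_n$, with step $h_nh$, with $\eta=\varepsilon/3$, and with one $m$ that is large enough for all $n$.
Since $F_m(h_nh)=h_nF_m(h)$, the resulting $R_n$ and $g_n$ satisfy
\[
s+ih_nu\in R_n\quad\text{and}\quad|g_n(s+ih_nu)-G_n(s)|<\frac\varepsilon3,\quad s\in K_n,\ u\in F_m(h),
\]
and $g_n$ is zero-free whenever $G_n$ is. The triangle inequality gives
\[
S\big((R_n),(g_n),\varepsilon/3\big)+F_m(h)\subseteq S\big((K_n),(f_n),\varepsilon\big),
\]
and we conclude by Lemma \ref{tile}.
\end{proof}

This covers the three assertions of \cite[Theorem 4.1]{Sourmelidis}.
In the third we read the shift of $\zeta_n$ as carrying the factor $h_n$, as it does in the definition of joint universality, and again $J=(0,+\infty)$.
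For a common strip and $h_1=\dots=h_N=1$, Theorem \ref{joint} is part of \cite[Theorem 3]{Andersson}.

\section{Zeta-functions}\label{zeta}

No arithmetic has entered the proofs, so every step $h>0$ is treated alike.
Theorem \ref{Riemann} turns Voronin's theorem, in the form \eqref{cont}, into Reich's.
Theorem \ref{Hurwitz} turns Gonek's theorem into the $h$-discrete strong universality of $\zeta(s;\alpha)$, with no condition linking $h$ to $\alpha$.
Theorem \ref{joint} does the same for the joint universality of Dirichlet $L$-functions with pairwise non-equivalent characters \cite{Bagchithesis,Gonek}.

Finally, a zeta-function $Z$ may be allowed finitely many poles in its strip.
If $Q$ is the sum of the principal parts, then $Q(s+i\tau)\to0$ as $\tau\to+\infty$, uniformly on compact sets.
Hence $Z$ is universal in any of the above senses exactly when the analytic function $Z-Q$ is, and our theorems apply to the latter.

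\end{document}
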